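\documentclass[10pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theointro}{Theorem}
\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\spe}{sp}
\newcommand{\T}{\langle T\rangle}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\BB}{\mathbb B}
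\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}

\title{Flatness, formal models and descent for adic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This article develops the theory of flat morphisms between locally noetherian analytic adic spaces. We prove that flatness in Huber's sense is preserved by base change as soon as one of the two morphisms is locally of finite type, and that the flat locus is Zariski open. We then extend Raynaud's theorem on flat formal models to an arbitrary Tate base, which may be perfectoid or not even sheafy. Finally, we deduce that flat morphisms locally of finite type are open, and that coherent sheaves and morphisms satisfy faithfully flat descent.

\section{Introduction}

\subsection{Motivation}

Flatness is useful in algebraic geometry because of three facts: it is stable under base change, flat morphisms of finite presentation are open, and surjective ones satisfy descent. Huber calls a morphism of adic spaces flat if it induces flat maps on local rings. The basic problem is whether the three facts hold for this notion on locally noetherian analytic adic spaces, the standard setting for coherent sheaves and \'etale cohomology.

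The existing theory covers two kinds of bases: those of finite type over a valued field, and those with a noetherian formal model. It rests on Raynaud's formal flattening theorem, proved by Bosch and L\"utkebohmert \cite{BL}, by Fujiwara \cite{Fuj}, who allows valuation rings of any rank, and by Abbes \cite{Abb}. Descent in these cases is treated in \cite{BG,Con,Abb}. For Berkovich spaces, an example of Temkin shows that flatness of local rings is \emph{not} stable under base change. Ducros \cite{Duc} therefore builds this stability into his definition. Descent for his notion is established in \cite{Duc2,Day}, and the flattening of non-flat sheaves, again over a field, in \cite{Duc2,Fer}.

Many locally noetherian spaces are of neither kind, for instance the Fargues--Fontaine curve \cite{KedFF} and spaces of finite type over it. In general it is known that smooth morphisms and finite flat morphisms are open \cite[1.7.8, 1.7.9]{Hub}, and that a flat morphism of affinoids induces a flat ring map; see \cite[Appendix B.4]{Zav} and \cite[\S3]{Joh}. To our knowledge, each of the three facts above has remained open. We prove all three. The results on formal models and on openness need no noetherian hypothesis at all.

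\subsection{Our methods}

There are two obstacles. First, maximal ideals do not contract to maximal ideals, so the usual reduction to Artin rings is unavailable. In fact a flat ring map of topologically finite type can cease to be flat after a rational localization (Proposition \ref{osgood}). Second, we have no finiteness property of the rings of definition at our disposal. We get around both by working near one fibre at a time.

-- Near a point $x$ of rank one, Weierstrass division in the fibre extends to a neighbourhood. This uses that conditions $|a|\leqslant 1$ are open, which fails in Berkovich's topology. It follows that the completion involved in forming the fibre at $x$ is flat.

-- Combining this with Kiehl's diagonal argument \cite{Kie}, also used in \cite[Chapter 10]{Duc}, we express flatness by the vanishing of a Tor module on the fibre. This condition is visibly stable under base change.

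-- At a point of any rank, a theorem of Gabber gives a flat model of the fibre. The Tor condition lets us lift its generators and relations to a neighbourhood. The idea of flattening by passing to valuation rings and concluding by quasi-compactness is due to Fujiwara \cite{Fuj}.

-- Flat models reduce descent to the cases of open coverings and of finite locally free morphisms. This kind of reduction is known for schemes \cite[Tag 05WM]{St}. For Berkovich spaces it is due to Ducros \cite[Theorem 3.3]{Duc2}, and Daylies \cite[Th\'eor\`eme 1]{Day} stated it as a criterion for pseudo-functors, which is the form we adopt.

\subsection{Main results and overview}

In the second section we prove the following statement (Theorem \ref{bc}). We write $y^\circ$ for the generization of rank one of a point $y$. A subset is called Zariski open if its complement is locally the zero set of finitely many functions.

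\begin{theointro}\label{T1}
Let $f\colon Y\to X$ and $g\colon X'\to X$ be morphisms of locally noetherian analytic adic spaces, with $f$ locally of finite type. Let $\cF$ be a coherent sheaf on $Y$, and let $\cF'$ be its pullback to $Y'=Y\times_XX'$.
\begin{enumerate}
\item If $\cF$ is flat over $X$, then $\cF'$ is flat over $X'$.
\item If $g$ is flat, then $Y'\to Y$ is flat.
\item The set $\Fl(\cF)$ of points $y$ such that $\cF$ is flat over $X$ at $y^\circ$ is Zariski open, and $\cF$ is flat at all of its points. Its inverse image in $Y'$ is contained in $\Fl(\cF')$, with equality if $g$ is flat.
\end{enumerate}
\end{theointro}

In the third section the base is arbitrary. Write $T=(T_1,\dots,T_n)$, and let $K_x$ be the completed residue field of a point $x$. If $R$ is a ring of definition and $\varpi\in R$ is a pseudo-uniformizer, a \emph{flat model} over $R$ is a finitely presented $R\T$-module $\cM$ without $\varpi$-torsion such that $\cM/\varpi$ is flat over $R/\varpi$. Theorems \ref{local} and \ref{blowup} give the following.

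\begin{theointro}\label{T2}
Let $(A,A^+)$ be any complete Tate Huber pair. Let $M$ be the cokernel of a complex $A\T^c\to A\T^b\to A\T^a$ which becomes exact over $K_x\T$ for every $x\in\Spa(A,A^+)$. Then $M$ has flat models locally on $\Spa(A,A^+)$. If $A^+$ is the integral closure of a ring of definition $R$, a single admissible blow-up of $\Spf R$ suffices.
\end{theointro}

The hypothesis is also necessary, locally, for flat models to exist. When $A$ is strongly noetherian, it says exactly that $M$ defines a sheaf which is flat over $\Spa(A,A^+)$ (Corollary \ref{fibre}). We then obtain Theorem \ref{open} and Corollary \ref{openN}.

\begin{theointro}
In the situation of Theorem \ref{T2}, the map from the support of $M$ in the relative unit ball to $\Spa(A,A^+)$ is open. In particular, a flat morphism locally of finite type between locally noetherian analytic adic spaces is universally open.
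\end{theointro}

The fourth section treats descent (Theorem \ref{stack} and Corollary \ref{descent}). A \emph{flat covering} is a jointly surjective family of flat morphisms locally of finite type.

\begin{theointro}
On locally noetherian analytic adic spaces, flat coverings define a Grothendieck topology, and it is generated by open coverings and finite locally free surjections. Coherent sheaves form a stack for this topology, and representable presheaves are sheaves.
\end{theointro}

The last section shows that Theorem \ref{T1} fails without a finiteness hypothesis, and that it has no analogue for flat ring maps.

\subsection{Notation and technical reminders}

\subsubsection{The general framework}
We use the foundations in \cite{Hub94,Hub}. A \emph{Tate pair} is a complete Huber pair $(A,A^+)$ with $A$ Tate. We fix a pseudo-uniformizer $\varpi$, and rings of definition are assumed to contain it. Adjoining finitely many power-bounded elements to a ring of definition gives a ring of definition. Hence $A^+$ is the filtered union of the rings of definition that it contains. A rational subset $U$ of $X=\Spa(A,A^+)$ is the spectrum of a Tate pair $(A_U,A_U^+)$, and $A_U^+$ consists of the elements bounded by $1$ on $U$. None of this requires $A$ to be sheafy.

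We write $\BB^n_X$ for the relative closed unit ball, $P=A\T$ for its ring, and $P_U=A_U\T$.

\subsubsection{Points}\label{points}
A point $x\in X$ gives a complete nonarchimedean field $K_x$ with an open and bounded valuation subring $K_x^+$, whose residue field we denote by $\widetilde K_x$. The generizations of $x$ correspond to the rings between $K_x^+$ and $K_x^\circ$. The one given by $K_x^\circ$ is $x^\circ$, and $x$ has \emph{rank one} if $x=x^\circ$. Morphisms commute with $x\mapsto x^\circ$ \cite[1.1.10]{Hub}. Every maximal ideal of $A$ is the support of a point \cite[Lemma 1.4]{Hub94}, hence of a point of rank one.

For an open subring $D\subset A^+$ containing $\varpi$, the map $\spe\colon X\to\Spec (D/\varpi)$ sends $x$ to $\{a:|a(x)|<1\}$. The inverse image of a principal open subset is a rational subset $\{|a|\geqslant1\}$.

\subsubsection{Strongly noetherian rings}\label{SN}
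The ring $A$ is \emph{strongly noetherian} if $A\T$ is noetherian for all $n$. An adic space is \emph{locally noetherian} if it is covered by spectra of strongly noetherian Tate pairs; it is then analytic.

Let $A$ be strongly noetherian. Finite $A$-modules carry a canonical complete topology, for which all linear maps are strict \cite[\S2]{Hub94}. So $N\otimes_AA\T=N\T$ is exact in the finite module $N$. In particular $A\T$ is flat over $A$, and for an ideal $I$, the ideal $IA\T$ consists of all series with coefficients in $I$. The rings $A_U$ are strongly noetherian and flat over $A$, so the local rings $\cO_{X,x}$ are flat over $A$. Coherent sheaves on $X$ are equivalent to finite $A$-modules. For these last facts see \cite[1.4.14, 1.4.18]{Ked}. We never use that the rings $\cO_{X,x}$ might be noetherian.

\subsubsection{Morphisms of finite type}\label{ft}
A morphism $Y\to X$ of locally noetherian spaces is locally of finite type if, locally on both, it factors through a closed immersion $Y\to\BB^n_X$. A coherent sheaf on $Y$ is then given by a finite $P$-module, and has the same stalks as the corresponding sheaf on $\BB_X^n$. For any morphism $X'\to X$ of locally noetherian spaces, $Y\times_XX'$ exists, is locally noetherian, and surjects onto the fibre product of the underlying sets \cite[\S3]{Hub94}.

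\subsubsection{Definition of flatness}\label{defflat}
A coherent sheaf $\cF$ on $Y$ is \emph{flat} over $X$ at $y$ if $\cF_y$ is flat over $\cO_{X,x}$, where $x$ is the image of $y$. A morphism is flat if $\cO_Y$ is flat at every point. If a morphism $\Spa(B,B^+)\to\Spa(A,A^+)$ of strongly noetherian affinoids is flat, then $A\to B$ is flat \cite[Lemma B.4.3]{Zav}.

\subsubsection{Complexes}\label{cx}
By a \emph{complex} over a ring $\Lambda$ we mean a complex
\[
C\colon\quad \Lambda^c\xrightarrow{d_2}\Lambda^b\xrightarrow{d_1}\Lambda^a .
\]
Its homology in the middle is $H(C)$, and $C$ is \emph{exact} if $H(C)=0$. Its \emph{cokernel} is the cokernel $M$ of $d_1$. For any module $N$, the module $\Tor_1^\Lambda(M,N)$ is a quotient of $H(C\otimes N)$, and the two are equal if $C$ is exact.

\subsubsection{Gabber's theorem}\label{gabber}
If $V$ is a $\varpi$-adically complete valuation ring of any rank, every finitely generated $V\T$-module without $\varpi$-torsion is finitely presented \cite[Chapter 0, Corollary 9.2.7]{FK}. Thus, for any submodule $N\subset K_x\T^a$, the $K_x^+\T$-module $N\cap K_x^+\T^a$ is finitely generated.

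\section{A base change theorem}

\subsection{Weierstrass division near a point of rank one}

We write $T'=(T_1,\dots,T_{n-1})$.

\begin{lemm}\label{weier}
Let $(A,A^+)$ be a Tate pair, let $x$ be a point of rank one, and let $n\geqslant 1$. Let $F\in A\T$ have nonzero image in $K_x\T$. After a substitution $T_i\mapsto T_i+T_n^{e_i}$ $(i<n)$, there are a rational neighbourhood $U$ of $x$ and an integer $d\geqslant0$ with the following property. For every continuous map from $A_U$ to a complete Tate ring $D$, the element $F$ is a nonzerodivisor in $D\T$, and $D\T/F$ is free over $D\langle T'\rangle$ with basis $1,T_n,\dots,T_n^{d-1}$.
\end{lemm}

\begin{proof}
A function that does not vanish at $x$ is invertible near $x$. Dividing by a coefficient, we may thus assume that $F$ has Gauss norm $1$ at $x$. After a suitable substitution, its reduction in $\widetilde K_x[T]$ is a nonzero constant times a polynomial which is monic in $T_n$, say of degree $d$. Divide $F$ by its coefficient of $T_n^d$.

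Write $F=G+H$, where $G$ is the sum of the finitely many terms whose coefficient has absolute value $1$ at $x$. Then $G$ is monic of degree $d$ in $T_n$. Almost all coefficients of $H$ are topologically nilpotent. Since $x$ has rank one, each remaining coefficient $c$ satisfies $|c^m(x)|\leqslant|\varpi(x)|$ for some $m$. We can therefore choose $U$ so that the coefficients of $G$ lie in $A_U^+$ and all those of $H$ are topologically nilpotent in $A_U$.

Given $D$, choose a ring of definition $R\subset D$ containing all these coefficients. Let $J\subset R$ be the ideal generated by $\varpi$ and the coefficients of $H$. It is generated by finitely many topologically nilpotent elements, so some power of $J$ lies in $\varpi R$. Consider the $R$-linear map
\[
\Phi_F\colon R\T\oplus R\langle T'\rangle^d\to R\T,\qquad (q,r)\mapsto qF+\sum_{i<d}r_iT_n^i .
\]
The analogous map $\Phi_G$ is bijective, by Euclidean division modulo each power of $\varpi$. We have $\Phi_F\Phi_G^{-1}=1+u$, where $u$ has image in $JR\T$. The geometric series in $u$ converges, so $\Phi_F$ is bijective. It remains to invert $\varpi$.
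\end{proof}

The next proof is the classical induction for Weierstrass systems.

\begin{prop}\label{W}
Let $A$ be strongly noetherian, let $x$ be a point of rank one, and let $\fm_x$ be the maximal ideal of $\cO_{X,x}$. Put
\[
W_n=\Big(\varinjlim_{U\ni x}A_U\langle T_1,\dots,T_n\rangle\Big)\Big/\fm_x .
\]
For every complete valued extension $L$ of $K_x$, the map $W_n\to L\T$ is flat.
\end{prop}

\begin{proof}
By \ref{SN}, the kernel of $P_U\to L\T$ is generated by the kernel of $A_U\to K_x$. Hence $W_n$ is a subring of the domain $L\T$. We argue by induction on $n$, the ring $W_0$ being a field.

Let $I\subset W_n$ be a nonzero ideal and let $0\neq F\in I$. We lift $F$ to some $P_U$ and apply Lemma \ref{weier}; the substitution is an automorphism of both $W_n$ and $L\T$. Taking $D=A_V$ for all small $V$ shows that $1,\dots,T_n^{d-1}$ generate $W_n/F$ over $W_{n-1}$. Taking $D=L$ shows that they form a basis of $L\T/F$ over $L\langle T'\rangle$. So they are also a basis of $W_n/F$, and
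\[
L\T/F=(W_n/F)\otimes_{W_{n-1}}L\langle T'\rangle .
\]
By induction this ring is flat over $W_n/F$. As $F$ is a nonzerodivisor in $W_n$ and in $L\T$, we get
\[
\Tor_1^{W_n}(W_n/I,L\T)=\Tor_1^{W_n/F}(W_n/I,L\T/F)=0.\qedhere
\]
\end{proof}

\subsection{The flat locus}

The following lemma is due to Kiehl \cite{Kie}. We recall its proof.

\begin{lemm}\label{kiehl}
Let $P\to S$ be a map of noetherian rings, let $I\subset S$ be an ideal such that $P\to S/I$ is bijective, and let $N$ be a finite $S$-module. For $\fp\in\Spec P$ put $\fp^*=\fp S+I$. The set of $\fp$ such that $N_{\fp^*}$ is flat over $P$ is open.
\end{lemm}

\begin{proof}
The set is stable under generization. By Nagata's criterion \cite[Theorem 24.2]{Mat}, it suffices to show that if it contains $\fp$, then it contains all $\fq$ in a nonempty open subset of $V(\fp)$.

The finite $S$-module $\Tor_1^P(N,P/\fp)$ vanishes at $\fp^*$, hence at $\fq^*$ for $\fq$ near $\fp$. The module $\operatorname{gr}_I(N/\fp N)$ is finite over a finitely generated $P/\fp$-algebra. By generic freeness it becomes free over $P/\fp$ after inverting some $h\notin\fp$. Let $h\notin\fq$ and put $\overline N=(N/\fp N)_{\fq^*}$. Then all the modules $\overline N/I^k\overline N$ are flat over $P/\fp$. For an ideal $\mathfrak a\subset P/\fp$, the kernel of $\mathfrak a\otimes\overline N\to\overline N$ thus lies in $\bigcap_kI^k(\mathfrak a\otimes \overline N)$, which is zero by Krull's theorem. So $\overline N$ is flat over $P/\fp$. The local criterion \cite[Theorem 22.3]{Mat} now shows that $N_{\fq^*}$ is flat over $P$.
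\end{proof}

Let $A$ be strongly noetherian and let $y\in\BB^n_X$. Taylor expansion at $y$ is the map
\[
P\to K_y\T\to K_y[[t]],\qquad T\mapsto T(y)+t ,
\]
where $t=(t_1,\dots,t_n)$. The second arrow is completion at a maximal ideal, so it is flat. For a finite $P$-module $M$ we put
\[
\Omega(M)=\{y\in\BB^n_X:\ \Tor_1^P(M,K_y[[t]])=0\}.
\]

\begin{prop}\label{omega}
Let $\cF$ be the coherent sheaf on $\BB^n_X$ defined by $M$.
\begin{enumerate}
\item $\Omega(M)$ is the inverse image of an open subset of $\Spec P$.
\item For a map $(A,A^+)\to(A',A'^+)$ of strongly noetherian Tate pairs, the inverse image of $\Omega(M)$ is contained in $\Omega(M\otimes_PA'\T)$.
\item $\cF$ is flat over $X$ at every point of $\Omega(M)$.
\item If $y$ has rank one and $\cF$ is flat over $X$ at $y$, then $y\in\Omega(M)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $S=P\langle t\rangle$, with structure map $j_1\colon P\to S$, and let $I=(t)$. Let $j_2\colon P\to S$ be the continuous $A$-algebra map with $T\mapsto T+t$. The map $j_1$ is flat. So is $j_2$, as an automorphism of $S$ exchanges the two. Put $N=M\otimes_{P,j_2}S$, and regard it as a $P$-module through $j_1$. A free resolution of $M$ pulls back to a resolution of $N$ by flat $P$-modules. By the local criterion, $N_{\fp^*}$ is therefore flat over $P$ if and only if
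\[
\Tor_1^{P}\big(M,(S/j_1(\fp)S)_{\fp^*}\big)=0 ,
\]
where $P$ acts on the second argument through $j_2$.

Let $\fp$ be the support of $y$. The noetherian local ring $(S/j_1(\fp)S)_{\fp^*}$ has completion $\kappa(\fp)[[t]]$, so it maps faithfully flatly to $K_y[[t]]$. The composite of this map with $j_2$ is Taylor expansion at $y$. Thus $y\in\Omega(M)$ if and only if $N_{\fp^*}$ is flat over $P$, and Lemma \ref{kiehl} gives (1).

We note a consequence. The map $j_2\colon P_\fp\to S_{\fp^*}$ is faithfully flat, $j_1$ and $j_2$ agree on $A$, and $P$ is flat over $A$. Hence
\begin{equation}\label{star}
y\in\Omega(M)\ \Longrightarrow\ M_\fp\text{ is flat over }A .
\end{equation}

(2) Let $C$ be an exact complex over $P$ with cokernel $M$, and let $y'$ lie over $y\in\Omega(M)$. Then $C\otimes K_y[[t]]$ is exact. So is $C\otimes K_{y'}[[t]]$, since $K_y[[t]]\to K_{y'}[[t]]$ is flat. Now apply \ref{cx} to $C\otimes_PA'\T$.

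For the last two points, let $x$ be the image of $y$, and write $\cO_x$ and $\cO_y$ for the local rings. The ring $\cO_y$ is flat over $P_U$, and hence over $A_U$, for every rational $U\ni x$.

(3) By (2) and \eqref{star}, the localization of $M\otimes_PP_U$ at the support of $y$ is flat over $A_U$. So $\cF_y$ is flat over $A_U$ for all $U$, and hence over $\cO_x=\varinjlim A_U$.

(4) The point $x$ has rank one. The ring $\cO_y$ is flat over $\cO_x$ and over $\varinjlim P_U$. Hence the local ring $E=\cO_y/\fm_x\cO_y$ is flat over the ring $W=W_n$ of Proposition \ref{W}. Put $H=\Tor_1^P(M,W)$. Then
\[
H\otimes_WE=\Tor_1^P(M,E)=\Tor_1^{\cO_y}(\cF_y,E)=\Tor_1^{\cO_x}(\cF_y,\cO_x/\fm_x)=0 .
\]
Let $\fq$ be the kernel of $W\to K_y$. As $W_\fq\to E$ is faithfully flat, $H_\fq=0$. The map $W\to K_y[[t]]$ factors through $W_\fq$, and it is flat by Proposition \ref{W}. Therefore $\Tor_1^P(M,K_y[[t]])=H\otimes_WK_y[[t]]=0$.
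\end{proof}

\begin{coro}\label{fibre}
Let $A$ be strongly noetherian, and let $C$ be a complex over $P$ with cokernel $M$. If $C\otimes K_x\T$ is exact for all $x\in X$, then the sheaf defined by $M$ is flat over $X$. The converse holds if $C$ is exact.
\end{coro}

\begin{proof}
For $y$ over $x$, the map $K_x\T\to K_y[[t]]$ is flat, by Proposition \ref{W} applied to the field $K_x$. The first assertion thus follows from \ref{cx} and Proposition \ref{omega}(3).

For the converse, let $\fn$ be a maximal ideal of $K_x\T$. It defines a point $y$ of rank one over $x^\circ$, with $K_y=K_x\T/\fn$. By Proposition \ref{omega}(4), the complex $C\otimes K_y[[t]]$ is exact. Since $K_x\T_\fn\to K_y[[t]]$ is faithfully flat, $H(C\otimes K_x\T)_\fn=0$.
\end{proof}

\subsection{Flat morphisms that are not of finite type}

\begin{prop}\label{second}
Let $\Spa(A',A'^+)\to\Spa(A,A^+)$ be a flat morphism of strongly noetherian affinoids. Then $P=A\T\to P'=A'\T$ is flat.
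\end{prop}

\begin{proof}
We use induction on $n$, for all such morphisms at once. The case $n=0$ is \ref{defflat}.

Let $\fn\subset P'$ be a maximal ideal, with inverse images $\fq\subset P$ and $\fp\subset A$. By the local criterion it suffices to show that $\Tor_1^P(P/\fq,P')_\fn=0$. Both $P$ and $P'$ are flat over $A$, so this Tor module does not change if we divide all four rings by $\fp$. The morphism of adic spaces stays flat, because its local rings are also divided by $\fp$. We may thus assume $\fp=0$. If $\fq=0$ there is nothing to prove, so choose $0\neq F\in\fq$.

Let $y'$ be a point of rank one with support $\fn$, and let $x'$ and $x$ be its images in the two bases. The support of $x$ is $\fp=0$, so $F$ is nonzero in $K_x\T$. Make a substitution and choose $U$ as in Lemma \ref{weier}. Let $U'$ be a rational neighbourhood of $x'$ mapping into $U$. Then $F$ is a nonzerodivisor in $P_U$ and in $P'_{U'}$, and
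\[
P'_{U'}/F=(P_U/F)\otimes_{A_U\langle T'\rangle}A'_{U'}\langle T'\rangle .
\]
By induction this ring is flat over $P_U/F$. Since $P\to P_U$ and $P'\to P'_{U'}$ are flat,
\[
\Tor_1^P(P/\fq,P')\otimes_{P'}P'_{U'}=\Tor_1^{P_U}(P_U/\fq P_U,P'_{U'})=\Tor_1^{P_U/F}(P_U/\fq P_U,P'_{U'}/F)=0 .
\]
The support of $y'$ in $P'_{U'}$ lies over $\fn$, so we conclude by faithful flatness.
\end{proof}

\begin{theo}\label{bc}
The three assertions of Theorem \ref{T1} hold.
\end{theo}

\begin{proof}
We begin with (2). Let $y'\in Y'$ have image $y$. Consider affinoid neighbourhoods of the images of $y'$ in $X$, $X'$ and $Y$, with rings $A$, $A'$ and $B$, such that $A'$ is an $A$-algebra and $B$ is a quotient of $A\T$ as in \ref{ft}. Their fibre product has ring $B\otimes_{A\T}A'\T$, which is flat over $B$ by Proposition \ref{second}. So $\cO_{Y',y'}$ is flat over $B$. Such neighbourhoods of $y$ are cofinal, hence $\cO_{Y',y'}$ is flat over $\cO_{Y,y}$.

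Assertion (3) is local, so we may describe $\cF$ by a finite $P$-module $M$. The points $y$ and $y^\circ$ have the same support. Proposition \ref{omega} therefore gives $\Fl(\cF)=Y\cap\Omega(M)$, and with it everything in (3) except the final equality. Suppose that $g$ is flat and that $\cF'$ is flat over $X'$ at $y'$. Then $\cF'_{y'}=\cF_y\otimes_{\cO_{Y,y}}\cO_{Y',y'}$ is flat over $\cO_{X,f(y)}$. By (2), the map $\cO_{Y,y}\to\cO_{Y',y'}$ is faithfully flat, so $\cF$ is flat at $y$. This proves the equality.

Finally, (1) is the case $\Fl(\cF)=Y$ of (3).
\end{proof}

\section{Flat formal models}

In this section no ring is assumed to be noetherian or sheafy unless we say so.

\subsection{Residually exact complexes}

Let $S$ be a ring and let $C$ be a complex over $S[T]$. We denote by $E(C)$ the set of $s\in\Spec S$ such that $C\otimes_S\kappa(s)$ is not exact. Its formation commutes with base change. The following lemma is standard.

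\begin{lemm}\label{alg}
The set $E(C)$ is constructible. If it is empty, then $C$ is exact and its cokernel $M$ is flat over $S$.
\end{lemm}

\begin{proof}
Note first that if $M$ is flat over $S$, then so is the image of $d_1$. In that case $H(C)$ commutes with every base change on $S$.

The complex is defined over a finitely generated subring, so for the first assertion we may assume that $S$ is noetherian. If $S$ is a domain, $M$ and $H(C)$ become free over $S$ after inverting a nonzero element. So $E(C)$ or its complement contains a nonempty open set. Constructibility follows by noetherian induction.

A constructible set which becomes empty in a filtered limit of affine schemes is empty at a finite stage \cite[8.3.4]{EGA}. For the second assertion we may thus again assume that $S$ is noetherian. By \ref{cx}, $\Tor_1^S(M,\kappa(s))=0$ for all $s$, so $M$ is flat by the local criterion. Then $H(C)\otimes_S\kappa(s)=0$ for all $s$. As $H(C)$ is finite over $S[T]$, it vanishes.
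\end{proof}

\begin{defi}
Let $R$ be a $\varpi$-adically complete ring in which $\varpi$ is a nonzerodivisor. A \emph{flat model} over $R$ is a finitely presented $R\T$-module $\cM$ without $\varpi$-torsion such that $\cM/\varpi$ is flat over $R/\varpi$. A complex $\cC$ over $R\T$ is \emph{residually exact} if $E(\cC/\varpi)$ is empty.
\end{defi}

\begin{lemm}\label{model}
A residually exact complex is exact, and its cokernel $\cM$ is a flat model. Moreover $\cM$ is $\varpi$-adically complete, and $\cM/\varpi^m$ is flat over $R/\varpi^m$ for all $m$. Conversely, every flat model is the cokernel of a residually exact complex. In particular, flat models are stable under base change along any map $R\to R'$ of rings as in the definition.
\end{lemm}

\begin{proof}
Let $\cC$ be residually exact. By Lemma \ref{alg}, each $\cC/\varpi^m$ is exact with flat cokernel. If $d_1u=\varpi w$, we can thus write $u=d_2v+\varpi u'$, and then $w=d_1u'$. So $\cM$ has no $\varpi$-torsion. When $w=0$ we can repeat the argument with $u'$, and by completeness we find $u\in\operatorname{im}d_2$. So $\cC$ is exact. The finitely generated module $N=\operatorname{im}d_1$ satisfies $N\cap\varpi^mR\T^a=\varpi^mN$. It is therefore closed, and $\cM$ is complete.

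Conversely, let $d_1$ be a presentation of a flat model $\cM$. By \cite[11.2.6]{EGA}, $\cM/\varpi$ comes from a finite $S_0[T]$-module which is flat over a noetherian ring $S_0$. Hence it has a resolution by finite free modules, and the kernel of $d_1$ modulo $\varpi$ is finitely generated. Its generators lift to $\ker d_1$: if $d_1u=\varpi w$, then $w=d_1u'$ because $\cM$ has no $\varpi$-torsion, and $u-\varpi u'$ is a lift. We obtain a complex $\cC$ such that $\cC/\varpi$ is exact with flat cokernel. It is residually exact.
\end{proof}

We shall also need the usual construction of points with a given centre.

\begin{lemm}\label{val}
Let $A$ be a complete Tate ring and let $D\subset A^\circ$ be an open subring containing $\varpi$. Let $\fp_0\subset\fp$ be primes of $D$ with $\varpi\in\fp\setminus\fp_0$. There is a continuous valuation on $A$ which is bounded by $1$ on $D$, has centre $\fp$, and vanishes on $\fp_0$. In particular, if $D^+$ is the integral closure of $D$ in $A$, then $\spe\colon\Spa(A,D^+)\to\Spec(D/\varpi)$ is surjective.
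\end{lemm}

\begin{proof}
Choose a valuation ring $V$ dominating $(D/\fp_0)_\fp$. The quotient $V'=V/\bigcap_m\varpi^mV$ is a valuation ring, in which every nonzero element divides a power of $\varpi$. The map $A=D[1/\varpi]\to V'[1/\varpi]$ gives the required valuation. For the last assertion, take for $\fp_0$ a minimal prime contained in $\fp$. It does not contain the nonzerodivisor $\varpi$.
\end{proof}

\subsection{The flattening theorem}

The next proposition is the heart of the section.

\begin{prop}\label{lift}
Let $(A,A^+)$ be a Tate pair and let $x\in X$. Let $C=(d_2,d_1)$ be a complex over $P$ such that $C\otimes K_x\T$ is exact. There are a rational neighbourhood $U$ of $x$ and a complex
\[
\cC\colon\quad P_U^{c'}\xrightarrow{\delta_2}P_U^{b'}\xrightarrow{\delta_1}P_U^a
\]
with the following properties:
\begin{enumerate}
\item $\delta_1$ and $d_1$ have the same image in $P_U^a$;
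\item the entries of $\delta_1$ and $\delta_2$ have all their coefficients in $A_U^+$;
\item for every $z\in U$, the reduction of $\cC$ over $\widetilde K_z[T]$ is exact.
\end{enumerate}
\end{prop}

\begin{proof}
Write $K=K_x$ and $K^+=K_x^+$. We shrink $U$ freely.

\emph{Step 1: approximation.} Let $d\colon P_U^r\to P_U^{r'}$ be any linear map, and put
\[
N^+(d)=d(K\T^r)\cap K^+\T^{r'} .
\]
We claim that, after shrinking $U$, there is a matrix $h$ over $P_U$ such that the columns of $dh$, evaluated at $x$, generate $N^+(d)$ over $K^+\T$.

By \ref{gabber}, $N^+(d)$ has finitely many generators $d(h_i)$ with $h_i\in K\T^r$. A small enough change of $h_i$ changes $d(h_i)$ by an element of $\varpi N^+(d)$. As $\varpi$ lies in the Jacobson radical of $K^+\T$, the new elements still generate. So we may take for the entries of the $h_i$ polynomials over the fraction field of the image of $A$ in $K$. These lift to $P_U$ for small $U$.

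\emph{Step 2: construction of $\cC$.} Multiplying $d_1$ by a power of $\varpi$, we may assume that its coefficients lie in $A^+$. Step 1 for $d_1$ gives a map $h\colon P_U^s\to P_U^b$. Define
\[
\delta_1(u,w)=d_1(u+hw),\qquad \varepsilon(v,w)=(d_2v-hw,\,w)
\]
for $u\in P_U^b$, $v\in P_U^c$ and $w\in P_U^s$. Then (1) holds and $\delta_1\varepsilon=0$. Since $C\otimes K\T$ is exact, $\ker\delta_1=\operatorname{im}\varepsilon$ over $K\T$. Step 1 for $\varepsilon$ gives a matrix $l$, and we put $\delta_2=\varepsilon l$.

At $x$, both $\delta_1$ and $\delta_2$ have coefficients in $K^+$. Over $K^+\T$, the image of $\delta_1$ is $N^+(d_1)$, and its kernel is $N^+(\varepsilon)$, which is the image of $\delta_2$. So $\cC$ induces an exact complex $\cC_x$ over $K^+\T$. The cokernel of $\cC_x$ embeds in a $K$-vector space, hence it is flat over the valuation ring $K^+$.

The coefficients of $\delta_1$ and $\delta_2$ tend to zero, so almost all of them lie in the open subring $A_U^+$. The others are bounded by $1$ at $x$. After shrinking $U$ we have (2).

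\emph{Step 3: spreading out.} Modulo $\varpi$, we get a complex over $(A_U^+/\varpi)[T]$. The set of $z\in U$ where (3) fails is $Z=\spe^{-1}(E(\cC/\varpi))$. It is constructible by Lemma \ref{alg}.

Let $z$ be a generization of $x$. Then $\widetilde K_z$ is a $K^+/\varpi$-algebra, and the reduction of $\cC$ at $z$ is $\cC_x\otimes_{K^+}\widetilde K_z$. This is exact, because $\cC_x$ is an exact complex of flat $K^+$-modules with flat cokernel. So $Z$ contains no generization of $x$. In a spectral space, the closure of a constructible set consists of the specializations of its points \cite[Tag 0903]{St}. Hence $x\notin\overline Z$, and a last shrinking gives (3).
\end{proof}

\begin{theo}\label{local}
Let $(A,A^+)$ be a Tate pair, let $M$ be a $P$-module, and let $x\in X$. The following are equivalent.
\begin{enumerate}
\item For some rational $U\ni x$, the module $M\otimes_PP_U$ is the cokernel of a complex $C$ over $P_U$ such that $C\otimes K_x\T$ is exact.
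\item For some rational $U\ni x$ and some ring of definition $R\subset A_U^+$, we have $M\otimes_PP_U=\cM[1/\varpi]$ with $\cM$ a flat model over $R$.
\end{enumerate}
Given $C$ as in (1), one can take for $\cM$ the image of $R\T^a$.
\end{theo}

\begin{proof}
Assume (1), and choose $U$ and $\cC$ by Proposition \ref{lift}. By Lemma \ref{val}, the set $E(\cC/\varpi)\subset\Spec(A_U^+/\varpi)$ is empty. The complex $\cC$ is defined over $R\T$ for every large ring of definition $R\subset A_U^+$, and $A_U^+/\varpi=\varinjlim R/\varpi$. By constructibility, $\cC$ is residually exact over some $R$. Its cokernel $\cM$ is a flat model with $\cM[1/\varpi]=M\otimes_PP_U$. Having no $\varpi$-torsion, $\cM$ is the image of $R\T^a$.

Assume (2). By Lemma \ref{model}, $\cM$ is the cokernel of a residually exact complex. Its base change to $K_x^+\T$ is residually exact, hence exact. Inverting $\varpi$ gives (1).
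\end{proof}

\begin{theo}\label{blowup}
Let $R$ be a ring of definition of a complete Tate ring $A$, and let $A^+$ be its integral closure. Let $M$ be the cokernel of a complex $C$ over $P$ such that $C\otimes K_x\T$ is exact for all $x\in X$. There is a finitely generated open ideal $J\subset R$ whose formal blow-up is covered by affine open subsets $\Spf R'$ on which the strict transform
\[
\operatorname{im}\big(R'\T^a\to M\otimes_PR'\T[1/\varpi]\big)
\]
is a flat model. The same then holds on every admissible blow-up dominating this one.
\end{theo}

\begin{proof}
Let $(U,\cC)$ be as in Proposition \ref{lift}. We can write $U=\{|f|\leqslant|g|\text{ for all }f\in I\}$, where $I\subset R$ is a finitely generated open ideal and $g\in I$. The completion $R_U$ of $R[I/g]$ is a ring of definition of $A_U$, with integral closure $A_U^+$.

We first arrange that $\cC$ is defined over $R_U$. Only finitely many of its coefficients lie outside $R_U$. By density, each of them is congruent modulo $R_U$ to a fraction $\alpha/g^k\in A_U^+$ with $\alpha\in A$ and $k\geqslant 1$. Choose $e\geqslant 0$ with $\varpi^e\alpha\in R$, and replace $(I,g)$ by $(\varpi^eI^k+\varpi^e\alpha R,\ \varpi^eg^k)$. This does not change $U$, and it adjoins $\alpha/g^k$ to $R_U$. After finitely many such steps, $\cC$ is a complex over $R_U\T$. It is residually exact by Lemma \ref{val}.

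Cover $X$ by finitely many such $U_j$, with data $(I_j,g_j,\cC_j)$, and put $J=\prod_jI_j$. Let $s$ be a point of the formal blow-up. Lemma \ref{val}, applied to a chart, gives a valuation centred at $s$. It induces a point of some $U_j$. Near $s$ the ideal $I_j$ is invertible, generated by some $f\in I_j$, so $g_j=uf$ for a function $u$. Our valuation satisfies $|f|\leqslant|g_j|\neq0$, so $u$ is a unit at $s$. Thus $g_j$ generates $I_j$ near $s$, and an affine neighbourhood $\Spf R'$ of $s$ maps to $\Spf R_{U_j}$.

The ring $R'$ has no $\varpi$-torsion, and $\cC_j\otimes R'\T$ is residually exact. Its cokernel is a flat model, and is therefore the image in the statement. The same reasoning applies on a further blow-up.
\end{proof}

\begin{rema}
Let $A$ be strongly noetherian. By Corollary \ref{fibre}, both theorems apply to every finite $P$-module whose sheaf is flat over $X$, with any finite set of generators. Taking $a=1$, we see that every flat morphism locally of finite type between locally noetherian spaces is locally the generic fibre of a flat, finitely presented morphism of formal schemes.
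\end{rema}

\subsection{The question of openness}

\begin{theo}\label{open}
Let $(A,A^+)$ be a Tate pair. Let $M$ be the cokernel of a complex $C$ over $P$ such that $C\otimes K_x\T$ is exact for all $x\in X$. Put $Z=\{y\in\BB^n_X: M\otimes_PK_y\neq0\}$. Then the map $Z\to X$ is open.
\end{theo}

\begin{proof}
We first show that the image of $Z$ is open. This is local on $X$. By Theorem \ref{local}, we may assume that $M=\cM[1/\varpi]$ for a flat model $\cM$ over $R\subset A^+$. Let $\Sigma\subset\Spec(R/\varpi)$ be the image of the support of $\cM/\varpi$. It is constructible by Chevalley's theorem and stable under generization by flatness, so it is open. We claim that the image of $Z$ is $\spe^{-1}(\Sigma)$.

Let $y\in Z$ lie over $x$. The finite $K_y^+$-module $\cM\otimes K_y^+$ is nonzero, so $\cM\otimes\widetilde K_y\neq0$. Hence $\spe(x)\in\Sigma$.

Conversely, let $\spe(x)\in\Sigma$ and put $\cM_x=\cM\otimes K_x^+\T$. Its support contains a prime $\fp$ lying over the maximal ideal of $K_x^+$. By Lemma \ref{model}, $\cM_x$ has no $\varpi$-torsion, so $(\cM_x)_\fp[1/\varpi]\neq0$. The support therefore contains a prime $\fp_0\subset\fp$ with $\varpi\notin\fp_0$. Lemma \ref{val} gives a valuation on $K_x\T$ with centre $\fp$ that vanishes on $\fp_0$. Its valuation ring in $K_x$ dominates $K_x^+$, so it equals $K_x^+$. Pulling this valuation back to $P$ gives a point of $Z$ over $x$. The claim follows.

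Now let $V=\{|g_i|\leqslant|g_0|,\ 1\leqslant i\leqslant m\}$ be a rational subset of $\BB^n_X$, where $g_0,\dots,g_m$ generate the unit ideal of $P$. Let $\mathcal K$ be the Koszul complex of the elements $g_0S_i-g_i$ of $P\langle S_1,\dots,S_m\rangle$. Let $C'$ consist of the terms of degrees $2,1,0$ of the total complex $C\otimes_P\mathcal K$. The support of its cokernel in $\BB_X^{n+m}$ projects onto $Z\cap V$. By the first part, it remains to see that $C'$ is exact on fibres.

Over $K=K_x$, the ring $B=K\langle T,S\rangle/(g_0S_i-g_i)$ is a rational localization of $K\T$. So it is flat over $K\T$ and has dimension at most $n$. As $K\langle T,S\rangle$ is regular, with all maximal ideals of height $n+m$, the Koszul complex resolves $B$. The homology of $C'$ on the fibre is therefore $H(C\otimes K\T)\otimes_{K\T}B=0$.
\end{proof}

\begin{coro}\label{openN}
Let $Y\to X$ be a morphism locally of finite type between locally noetherian spaces, and let $\cF$ be a coherent sheaf on $Y$ which is flat over $X$. Then the map from the support of $\cF$ to $X$ is open, and it stays open after any locally noetherian base change.
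\end{coro}

\begin{proof}
The question is local. Combine Corollary \ref{fibre} with Theorems \ref{open} and \ref{bc}.
\end{proof}

\begin{exem}
Let $A$ be any complete Tate ring, for example a perfectoid one. Let $F_1,\dots,F_r\in A\T$ be such that each $K_x\T/(F_1,\dots,F_r)$ is zero or has dimension $n-r$. The Koszul complex is then exact on fibres. So the zero set of the $F_i$ maps openly to $X$, and $A\T/(F_1,\dots,F_r)$ has flat models locally on $X$.
\end{exem}

\section{Application to descent}

All spaces in this section are locally noetherian. A morphism is \emph{finite locally free} if, locally on the target, it has the form $\Spa(B,B^+)\to\Spa(A,A^+)$, with $B$ finite free over $A$ and $B^+$ the integral closure of $A^+$. Such a morphism is flat: the local rings of $\Spa(B,B^+)$ over $x$ are flat over $B\otimes_AA_U$, hence over $A_U$, for all $U\ni x$. It is surjective if the rank is positive, since valuations extend to finite field extensions.

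The next proof lifts the construction of quasi-sections of \cite[17.16.1]{EGA} to a flat model.

\begin{prop}\label{tower}
Let $Y\to X$ be flat and locally of finite type, and let $x$ be a point of its image. There exist an open neighbourhood $U$ of $x$, a finite locally free surjection $Z\to U$, an open covering $(Z_i)$ of $Z$, and finite locally free surjections $Z_i'\to Z_i$, such that each $Z'_i\to X$ factors through $Y$.
\end{prop}

\begin{proof}
We may assume that $X=\Spa(A,A^+)$ and that $Y$ is closed in $\BB^n_X$, with ring $B$. By Corollary \ref{fibre} and Theorem \ref{local}, we may also assume that the image $\cB$ of $R\T$ in $B$ is a flat model, for a ring of definition $R\subset A^+$. An index $m$ will denote reduction modulo $\varpi^m$. Put $s=\spe(x)\in\Spec R_1$.

The fibre of $\Spec\cB_1$ over $s$ is nonempty. Choose a closed point $z$ at which it is Cohen--Macaulay. Choose $t_1,\dots,t_d\in\cB$ inducing a system of parameters of the fibre at $z$. By \cite[11.3.8]{EGA}, for a flat morphism of finite presentation, the points of $V(t)$ where $t$ is a regular sequence on the fibre form an open subset of $V(t)$, and $V(t)$ is flat over the base there. So we can find $h\in\cB$, not vanishing at $z$, such that $\cB_1[1/h]/(t)$ is quasi-finite over $R_1$ and $t$ is regular on the fibres at all of its points. The fibres do not depend on $m$. By the same result, $D_m=\cB_m[1/h]/(t)$ is flat over $R_m$ for all $m$.

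By \cite[18.12.1]{EGA}, there is an \'etale $R_1$-algebra $E_1$, with a point $s'$ over $s$, such that $D_1\otimes_{R_1}E_1$ has a direct factor $\cN_1$ which is finite over $E_1$ and nonzero at $s'$. This factor is flat and finitely presented. Localizing around $s'$, we may assume that $\cN_1$ is free of rank $r\geqslant1$ and that $E_1$ is standard \'etale. Thus $E_1=(R_1[u]/G)[1/g]$ with $G,g\in R[u]$ and $G$ monic.

Let $E$ be the $\varpi$-adic completion of $(R[u]/G)[1/g]$. Idempotents lift uniquely along nilpotent ideals, so $\cN_1$ lifts to compatible direct factors $\cN_m$ of $D_m\otimes_{R_m}E_m$. Each $\cN_m$ is flat over $E_m$ and free of rank $r$ modulo $\varpi$, hence free of rank $r$. So $\cN=\varprojlim\cN_m$ is a $\cB$-algebra which is free of rank $r$ over $E$.

Let $Q$ be the universal $R$-algebra over which $G$ splits as $\prod_i(u-\alpha_i)$. It is finite free of positive rank. Let $Q_i$ be the completion of $Q[1/g(\alpha_i)]$, which is an $E$-algebra through $u\mapsto\alpha_i$. The image $\Sigma$ of $\Spec E_1$ in $\Spec R_1$ is an open neighbourhood of $s$. A point lies in $\Sigma$ exactly when $g$ is nonzero at some root of $G$ over that point. Hence the open sets $\Spec(Q_i/\varpi)$ have union the inverse image of $\Sigma$.

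Put $U=\spe^{-1}(\Sigma)$, and let $Z\to U$ be the finite locally free morphism defined by $Q[1/\varpi]$. It is covered by the affinoids $Z_i=\{|g(\alpha_i)|\geqslant1\}$, with rings $Q_i[1/\varpi]$. Let $Z_i'\to Z_i$ be defined by $(\cN\otimes_EQ_i)[1/\varpi]$. The map $\cB\to\cN\otimes_EQ_i$ induces a continuous $A$-algebra map $B\to\cO(Z_i')$. It sends the $T_j$ to elements integral over $Q_i$, which lie in $\cO^+(Z_i')$. So it defines an $X$-morphism $Z_i'\to Y$.
\end{proof}

\begin{theo}\label{stack}
Flat coverings form a pretopology. The associated topology is generated by open coverings and finite locally free surjections. A pseudo-functor is a stack for this topology if and only if it satisfies effective descent for these two kinds of coverings.
\end{theo}

\begin{proof}
Flat coverings are stable under composition. They are stable under base change by Theorem \ref{bc} and \ref{ft}. Let $\tau$ be any topology in which open coverings and finite locally free surjections are coverings. Consider the sieve generated by a flat covering of $X$. In the notation of Proposition \ref{tower}, its pullback to each $Z_i'$ is the maximal sieve. It is therefore a $\tau$-covering on $Z_i$, then on $Z$, then on $U$, and finally on $X$. This proves the second assertion.

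The sieves of universal effective descent for a pseudo-functor form a topology \cite[II, \S1.1]{Gir}. Our two kinds of coverings are stable under base change, so the last assertion follows from the second.
\end{proof}

\begin{coro}\label{descent}
Coherent sheaves form a stack for the flat topology. For every adic space $Z$, the presheaf $\operatorname{Hom}(-,Z)$ is a sheaf for this topology.
\end{coro}

\begin{proof}
Both assertions are clear for open coverings. By Theorem \ref{stack}, and after localizing, it remains to treat $p\colon S'=\Spa(B,B^+)\to S=\Spa(A,A^+)$ with $B$ finite free of positive rank over $A$. The fibre powers of $p$ are affinoid, and their rings are the ordinary tensor powers of $B$. Coherent sheaves on them are finite modules, so the first assertion is faithfully flat descent for modules.

Let $g\colon S'\to Z$ be a morphism whose two pullbacks to $S'\times_SS'$ agree. By \ref{ft}, $g$ is constant on the fibres of $p$. As $p$ is open and surjective, $g$ factors uniquely through a continuous map $S\to Z$. Localizing on $S$, we may thus assume that $Z=\Spa(D,D^+)$. The map $D\to B$ lands in the equalizer of $B\rightrightarrows B\otimes_AB$, which is $A$. The map $D\to A$ is continuous because $A\to B$ is strict. It sends $D^+$ into $A^+$ because $p$ is surjective. It defines the unique morphism $S\to Z$ that induces $g$.
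\end{proof}

\section{Limits of the base change theorem}

\begin{rema}
Theorem \ref{T1} fails when neither morphism is locally of finite type, even if the fibre product exists and is locally noetherian. This is the adic form of Temkin's example \cite[\S4.4]{Duc}.

Let $k$ be a nonarchimedean field and let $r\notin|k^\times|^{\mathbb Q}$. Let $K$ be the completion of $k[T^{\pm1}]$ for the Gauss norm of radius $r$; it is a field. Let $\varphi\in k[[T]]$ converge on the closed disc of radius $r$ and on no larger disc. Let $X$ be a large closed bidisc over $k$, with coordinates $T$ and $S$. Map $X'=\Spa(K,K^\circ)$ to $X$ by $(T,\varphi(T))$. By \emph{loc.\ cit.}, the Berkovich local ring at the image point $x$ is a field. Since $K$ and $k$ have the same residue field, every rational subset containing $x$ is a Berkovich neighbourhood of $x$. So $\cO_{X,x}$ is the same field, and $X'\to X$ is flat.

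The disc $Y$ over $K$ with coordinate $S$ maps to $X$ by a monomorphism, through which $X'\to X$ factors. Hence $Y\times_XX'=X'$. This is a $K$-point of $Y$, which is not flat over $Y$.
\end{rema}

We end by showing that flatness cannot be read off from a single affinoid chart. The construction is a variant of Osgood's classical injection $k[[a,b,c]]\to k[[s,v]]$.

\begin{prop}\label{osgood}
There is a map $(A,A^+)\to(B,B^+)$ of strongly noetherian Tate pairs, topologically of finite type, such that $A\to B$ is flat but $A_U\to A_U\widehat\otimes_AB$ is not flat for some rational subset $U$. In particular, the associated morphism of adic spaces is not flat.
\end{prop}

\begin{proof}
Let $k$ be a field. Give $A^+=k[[s]][y][[\varpi]]$ the $\varpi$-adic topology and put $A=A^+[1/\varpi]$. This ring is strongly noetherian because $A^+$ is noetherian. Let $B=k((s))((\varpi))$ and $B^+=k((s))[[\varpi]]$. For $U=\{|s|\geqslant1\}$ we have $A_U=B\langle y\rangle$.

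Choose $\varphi\in vk[[v]]$ transcendental over $k(v)$. Let $A_U\to B$ be evaluation at $y=s\,\varphi(\varpi/s)$. The composite $A\to B$ is topologically of finite type. We have $A_U\widehat\otimes_AB=B$, which is a nonzero proper quotient of the domain $A_U$ and so is not flat over it.

Since $A$ is a domain and $B$ is a field, it remains to see that $A^+\to B$ is injective. Write $F\in A^+\subset k[[s,\varpi,y]]$ as a sum of homogeneous polynomials $F_d$, and put $v=\varpi/s$. The image of $F$ is
\[
\sum_d s^dF_d(1,v,\varphi(v))\in k[[s,v]]\subset k((s))[[v]]=B^+ .
\]
If it vanishes, then so does each $F_d(1,v,\varphi(v))$. By the choice of $\varphi$, each $F_d$ is zero.
\end{proof}

\end{document}
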